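# Proof of Superuniversal Tails and Exact Joint Statistics of Complex Time-Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave experiments indicate that every complex time-delay of a lossy scattering system has a distribution with a $-3$ power-law tail. We prove this law and determine its amplitude. For any ensemble of causal, passive systems with a finite logarithmic moment, and for almost every absorption, the tail is isotropic in the complex plane and its amplitude is the density of scattering singularities. Neither chaos nor random matrices are assumed. For the random-matrix cavity we go beyond the tail. We find the exact joint density of the scattering matrix and its energy derivative for any number of channels $M$, any absorption $\eta>0$, and Dyson classes $\beta=1,2$. This determines the joint statistics of the Wigner-Smith, reflection and transmission time-delays and their differences. In this model the tail has a strictly positive amplitude at every $\eta>0$, including with imperfect coupling and lumped loss.

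---

*Introduction*.—In this Letter we derive the statistics of the complex time-delays (CTDs) of a lossy scatterer with $M$ ports. A CTD is a logarithmic energy derivative of a quantity built from the scattering matrix $S$. It diverges at singularities such as coherent perfect absorption, reflectionless scattering and transmission zeros.

For a lossless chaotic cavity, Brouwer, Frahm and Beenakker found the joint distribution of $S$ and its energy derivative [1]. With absorption, exact results describe $S$ itself, or equivalently the unitarity deficit $1-S^\dagger S$ [2–4]. They do not determine the CTDs, because the deficit no longer fixes the derivative. For Gaussian fields, the distribution of the phase derivative is known and has a $-3$ tail [5]. The same tail was predicted for the Wigner-Smith CTD [6] and the reflection time-delay difference [7], by attributing a large delay to one nearby zero.

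Recently, Shaibe, Erb and Anlage measured the $-3$ tail for five kinds of CTD, independently of dimension, $M$, $\beta$ and $\eta$ [8]. They called it superuniversal, noted that no theory covered the transmission delay, and proposed a topological origin. They later extended the observation to other singular quantities and supported it by counting constraints [9]. To our knowledge the law has not been proved, and no full CTD distribution has been published for a chaotic cavity at arbitrary absorption.

We first define the CTDs and the ensembles, then state three theorems, and finally discuss their consequences. The Supplementary Material contains the proofs.

*Theory*.—We measure time in units of the Heisenberg time. Uniform absorption enters through $z=E+i\eta$, and we write $\gamma=2\eta$. Each CTD has the form

$$
\tau=-i\,f'(z)/f(z), \tag{1}
$$

with $f$ as follows ($x\ne y$).

| CTD | $M\tau_{WS}$ | $\tau_{xx}$ | $\tau_{xy}$ | $\tau_{\delta R}$ | $\tau_{\delta T}$ |
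|---|---|---|---|---|---|
| $f$ | $\det S$ | $S_{xx}$ | $S_{xy}$ | $S_{xx}/S_{yy}$ | $S_{xy}/S_{yx}$ |

Causality and passivity make $S$ analytic, with $\|S\|\le1$, for $\operatorname{Im}z>0$. Hence $f=f_1/f_2$, where $f_1,f_2$ are analytic and bounded by 1 there. Choose any point $z_0$ in this half-plane and set

$$
\Lambda=-\log|f_1(z_0)f_2(z_0)|.
$$

We draw the system from an arbitrary ensemble. Independently, we draw $E$ from a continuous, compactly supported density $\chi$. Let $z_n$ be the distinct zeros and poles of $f$, with orders $m_n$ (negative for poles), and define

$$
\mu(dy)=\Big\langle\sum_n m_n^2\,\chi(\operatorname{Re}z_n)\,\delta_{\operatorname{Im}z_n}(dy)\Big\rangle . \tag{2}
$$

Let $\rho(\eta)$ be the density of the absolutely continuous part of $\mu$. For a stationary ensemble with simple singularities, $\rho$ counts them per unit area of the complex energy plane.

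For exact results we use the standard circular-ensemble model of an ideally coupled cavity [10]:

$$
S(z)=U_{ee}+\zeta\,U_{ei}(1-\zeta U_{ii})^{-1}U_{ie},\qquad \zeta=e^{iz/N}. \tag{3}
$$

Here $U$ belongs to the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble, with $M$ external ($e$) and $N$ internal ($i$) indices. We take $N\to\infty$ at fixed $M$ and $\gamma$. Define the matrix $C$ by

$$
D:=-i\,\partial_zS=\gamma^{-1}(1-SS^\dagger)^{1/2}\,C\,(1-S^\dagger S)^{1/2}. \tag{4}
$$

Every CTD is a function of $(S,C)$. For example, $\tau_{xy}=D_{xy}/S_{xy}$ and $M\tau_{WS}=\operatorname{tr}S^{-1}D$.

*Results*.—The first theorem requires no model.

**Theorem 1.** *Suppose $\langle\Lambda^{2+\epsilon}\rangle<\infty$ for some $\epsilon>0$. For Lebesgue-almost every $\eta>0$, and every bounded, uniformly continuous $\varphi$ vanishing near the origin,*

$$
\lim_{t\to\infty}t^2\langle\varphi(\tau/t)\rangle=\rho(\eta)\int\varphi(w)\frac{d^2w}{|w|^4}. \tag{5}
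$$

*In particular, for every angle $\theta$,*

$$
t^2\,\mathrm{Prob}(|\tau|>t)\to\pi\rho(\eta),\qquad
t^2\,\mathrm{Prob}\big(\operatorname{Re}[e^{-i\theta}\tau]>t\big)\to\frac{\pi\rho(\eta)}{4}. \tag{6}
$$

Equation (6) is the integrated form of the $-3$ law.

For the second theorem, put $g=\beta(M-1)+2$ and $k=\beta M$. On $[0,1]^k$ define

$$
dw=\prod_{i<j}|t_i-t_j|^{4/\beta}\prod_{i=1}^k[t_i(1-t_i)]^{2/\beta-1}dt_i .
$$

For an $M\times M$ matrix $X$, define

$$
F(X)=\frac{\gamma^{2kM}}{\mathcal N}\int dw\prod_{i=1}^k e^{-\gamma(1-t_i)}\det(t_i+X),\qquad
\mathcal N=\prod_{j=1}^k\frac{\Gamma(2j/\beta)\,\Gamma(1+2j/\beta)}{\Gamma(1+2/\beta)}. \tag{7}
$$

This is a polynomial in the eigenvalues of $X$ with elementary coefficients. Densities below refer to complex matrices ($\beta=2$) or complex symmetric matrices ($\beta=1$), with the Lebesgue measure of the norm $(\operatorname{tr}S^\dagger S)^{1/2}$.

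**Theorem 2.** *For every $M\ge1$, $\gamma>0$ and $\beta\in\{1,2\}$, the law of $(S,C)$ in model (3) converges in total variation as $N\to\infty$. The limit is supported on $\|S\|,\|C\|<1$ and has density*

$$
P(S,C)=\Big(\frac{\beta\gamma}{2\pi}\Big)^{Mg}\,
\frac{e^{-\frac{\beta\gamma}{2}\operatorname{tr}(X_1+X_2)}\;F(X_2)}
{\det(1-S^\dagger S)^{g}\,\det(1-C^\dagger C)^{g+k/2}}, \tag{8}
$$

*where*

$$
X_1=S^\dagger S(1-S^\dagger S)^{-1},
$$

$$
X_2=(1-CC^\dagger)^{-1/2}(C-S)(1-S^\dagger S)^{-1}(C-S)^\dagger(1-CC^\dagger)^{-1/2}.
$$

Imperfect coupling replaces $S$ by $r_b+t_b'S(1-r_b'S)^{-1}t_b$. The four blocks form a constant unitary barrier with $\|r_b\|<1$, which is symmetric if $\beta=1$. Lumped loss is modeled by leaving some channels unobserved, that is, by keeping a principal block of $S$.

**Theorem 3.** *Take the limit law (8), with any $\gamma>0$, any such barrier and any set of unobserved channels. Each of $\tau_{WS},\tau_{xx},\tau_{xy},\tau_{\delta R}$, and $\tau_{\delta T}$ if $\beta=2$, has a density $p$ on the complex plane with*

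$$
\lim_{|\tau|\to\infty}|\tau|^4p(\tau)=A,\qquad 0<A<\infty. \tag{9}
$$

*The densities of its real and imaginary parts both satisfy $\mathcal P(x)\sim\pi A/(2|x|^3)$ as $x\to\pm\infty$. The amplitude $A$ is given by Eq. (S11).*

*Discussion*.—Theorem 1 explains why dimension, channel number and symmetry do not affect the exponent. The only structure it uses is that $f$ is a quotient of bounded analytic functions. It covers the transmission delay on the same footing as the others. It also predicts that the four tails, for both signs of the real and imaginary parts, have equal amplitudes.

The moment condition is mild. Suppose $f_1(z_0)f_2(z_0)$ depends real-analytically on finitely many tuning parameters and is not identically zero. If these parameters have a bounded density on a closed box, all moments of $\Lambda$ are finite, because a small negative power of a nonzero analytic function is locally integrable. This covers ensembles generated by phase shifters or tunable boundaries that act analytically.

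Two examples show that the restrictions are needed.

- For $f=(z-iy_0)/(z+iy_0)$ and $\chi(0)>0$, the probability of $|\tau|>t$ decays as $1/t$ at $\eta=y_0$. Thus "almost every" cannot be replaced by "every."
- For $f=e^{iaz}$ with $\mathrm{Prob}(a>t)=t^{-2}$ for $t\ge1$, all moments of $\Lambda$ below the second are finite and $\rho=0$, yet $\tau=a$ has a tail. Thus the moment threshold cannot be lowered below 2.

For a stationary ensemble in which $f$ is analytic with simple zeros, Theorem 1 gives a relation without fitting parameters. For almost every $\eta$,

$$
\lim_{t\to\infty}t^2\,\mathrm{Prob}(\pm\operatorname{Re}\tau>t)
=\lim_{t\to\infty}t^2\,\mathrm{Prob}(\pm\operatorname{Im}\tau>t)
=-\tfrac18\,\partial_\eta\langle\operatorname{Re}\tau\rangle . \tag{10}
$$

That the mean delay counts zeros was shown for $\tau_{WS}$ in Ref. [6]. Equation (10) ties the rarest events of the reflection and transmission delays, too, to their easily measured means.

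Theorem 2 extends the joint distribution of Ref. [1] to finite absorption. For one port it gives the whole CTD density as a single integral:

$$
p(\tau)=\frac{\beta^2\gamma^4}{4\pi}\int_{x>0,\;b>0}\frac{x(1+x)}{b^{2+\beta/2}}\,e^{-\beta\gamma(x+X)/2}F(X)\,dx, \tag{11}
$$

where $b=1-\gamma^2|\tau|^2x(1+x)$ and $X=x\,|\gamma\tau(1+x)-1|^2/b$.

The amplitude, unlike the exponent, depends on the symmetry class. As $\gamma\to0$, the one-port amplitude tends to $1/(2\pi)$ for $\beta=2$, but diverges as $(32\pi\gamma)^{-1/2}$ for $\beta=1$.

For $\beta=2$, Eq. (8) is unchanged when the columns of $S$ and $C$ are permuted together. With ideal coupling, $\tau_{xy}$ therefore has exactly the distribution of $\tau_{xx}$, and $\tau_{\delta T}$ has that of $\tau_{\delta R}$.

Reference [8] reports that poor coupling can spoil the reflection tail. By Theorem 3, no barrier removes the tail in the random-matrix cavity at $\eta>0$. It can only change the amplitude and the onset.

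*Conclusion*.—We have proved the superuniversal tail for general passive ensembles and identified its amplitude with the density of singularities. That statement holds for almost every absorption, and a $-3$ tail is present exactly when this density is nonzero. For the circular-ensemble cavity we have obtained the full joint law of the CTDs, together with pointwise tails of positive amplitude at every $\eta>0$. For $M>1$, the density of an individual CTD remains a finite-dimensional integral of Eq. (8). We have not treated $\eta=0$, nor the exact law for $\beta=4$.

---

## SUPPLEMENTARY MATERIAL

Section S1 proves Theorem 1 and Eq. (10). Sections S2 and S3 prove Theorems 2 and 3. Section S4 works out the one-port case and compares it with known results.

## S1. Tails of a General Passive Ensemble

Fix a compact interval $J\subset(0,\infty)$. Let $\mathcal R$ be a closed rectangle containing all $E+i\eta$ with $E\in\operatorname{supp}\chi$ and $\eta\in J$. It suffices to treat almost every interior point $\eta$ of $J$. Constants $c$ depend only on $\mathcal R$, $z_0$, $\chi$ and $\epsilon$. We write $\langle\,\cdot\,;G\rangle$ for an average restricted to the event $G$.

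### A. Local Expansion

Put $\xi=(z-z_0)/(z-\bar z_0)$. Choose $a<a'<1$ such that $|\xi|\le a$ on $\mathcal R$. Let $B_j=\prod_l(z-z_l)/(z-\bar z_l)$, where the product runs over the $n_j$ zeros of $f_j$ in $|\xi|\le a'$, with multiplicity.

By the Schwarz lemma, $|f_j/B_j|\le1$. Hence $|f_j(z_0)|\le (a')^{n_j}$, so $n_j\le c\Lambda$.

The function $-\log|f_j/B_j|$ is nonnegative and harmonic in $|\xi|<a'$, and is at most $\Lambda$ at $z_0$. Harnack's inequality bounds its gradient on $\mathcal R$ by $c\Lambda$. Also $|z-\bar z_l|\ge\operatorname{Im}z$. Therefore, on $\mathcal R$,

$$
\frac{f'}{f}=\sum_n\frac{m_n}{z-z_n}+h(z),\qquad \sum_n|m_n|\le c\Lambda,\qquad |h|\le c\Lambda . \tag{S1}
$$

From here on, sums run over the singularities in $|\xi|\le a'$. In particular, $\mu(J)\le c\langle\Lambda^2\rangle<\infty$.

### B. Well-Separated Singularities

For an integer $K$, let $G_K$ be the event that $\Lambda\le K$ and the distinct $z_n$ are at least $1/K$ apart. These events increase, and $\mathrm{Prob}(G_K)\to1$. On $G_K$, at every point of $\mathcal R$, $f'/f$ differs from the term of the nearest $z_n$ by at most a constant depending on $K$.

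Let $\varphi$ vanish on $|w|\le2\delta$, and put $\ell=cK/\delta$. For large $t$, $\varphi(\tau/t)$ vanishes outside the discs $|z-z_n|<\ell/t$, and these discs are disjoint.

Inside each disc, replace $\tau$ by $-im_n/(z-z_n)$ and $\chi(E)$ by $\chi(\operatorname{Re}z_n)$. By uniform continuity, the error is $o(1)$ uniformly on $G_K$. Integrating over $E$ gives

$$
\begin{aligned}
t^2\langle\varphi(\tau/t);G_K\rangle={}&t\Big\langle\sum_n\chi(\operatorname{Re}z_n)\,\psi_{m_n}\big(t(\eta-\operatorname{Im}z_n)\big);G_K\Big\rangle\\
&+o(1)\;t\,\big\langle\#\{n:|\eta-\operatorname{Im}z_n|<\ell/t\};G_K\big\rangle ,
\end{aligned} \tag{S2}
$$

where $\psi_m(v)=\int\varphi\big(-im/(u+iv)\big)\,du$. This function is bounded and compactly supported. The substitution $w=-im/(u+iv)$ gives

$$
\int\psi_m(v)\,dv=m^2\int\varphi(w)\,|w|^{-4}d^2w .
$$

We use Lebesgue's differentiation theorem in the following form. Let $\sigma$ be a finite measure whose absolutely continuous part has density $\sigma'$. For almost every $\eta$, and for all bounded, compactly supported $\psi$,

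$$
t\int\psi\big(t(\eta-y)\big)\,\sigma(dy)\to\sigma'(\eta)\int\psi .
$$

Only finitely many measures occur in (S2): one for each order $m$, and one in the error term. Thus, outside a null set that does not depend on $\varphi$,

$$
t^2\langle\varphi(\tau/t);G_K\rangle\to\rho_K(\eta)\int\varphi(w)|w|^{-4}d^2w . \tag{S3}
$$

Here $\rho_K$ is defined like $\rho$, with the average (2) restricted to $G_K$. The omitted mass on $J$ tends to zero, so $\rho_K\uparrow\rho$ almost everywhere.

### C. Clusters and Large Backgrounds

The complement $G_K^c$ has small probability, but we must show that it is small relative to $t^{-2}$. Split it into the events $H_j=G_K^c\cap\{2^j\le1+\Lambda<2^{j+1}\}$, $j\ge0$, and define

$$
\sigma_{Kj}=\Big\langle\sum_n|m_n|\,\delta_{\operatorname{Im}z_n};H_j\Big\rangle .
$$

The mass of this measure is at most $c\,2^j\,\mathrm{Prob}(H_j)$.

If $|\tau|>t$, then either $|h|>t/2$ or $\sum_n|m_n|/|z-z_n|>t/2$. The first event has probability $O(t^{-2-\epsilon})$, by Markov's inequality.

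On $H_j$, singularities farther than $s_j=c\,2^j/t$ contribute at most $t/4$ to the sum, for suitable $c$. The second event therefore implies

$$
1\le\frac4t\sum_n\frac{|m_n|}{|z-z_n|}\,\mathbf 1\{|z-z_n|\le s_j\}. \tag{S4}
$$

The integral over $E$ of the $n$th summand is $|m_n|\,\kappa\big((\eta-\operatorname{Im}z_n)/s_j\big)$, where

$$
\kappa(v)=\int_{u^2+v^2\le1}\frac{du}{\sqrt{u^2+v^2}} .
$$

This kernel is even, decreases with $|v|$, and has integral $2\pi$. It is thus a superposition of indicators of centered intervals, and

$$
\int\kappa\big((\eta-y)/s\big)\,\sigma(dy)\le2\pi s\,\mathcal M\sigma(\eta),\qquad
\mathcal M\sigma(\eta)=\sup_{s>0}\frac{\sigma([\eta-s,\eta+s])}{2s}.
$$

Averaging (S4) and summing over $j$, we obtain

$$
\limsup_{t\to\infty}t^2\,\mathrm{Prob}(|\tau|>t,\;G_K^c)\le c\,W_K(\eta),\qquad W_K=\sum_j2^j\,\mathcal M\sigma_{Kj}. \tag{S5}
$$

The Hardy-Littlewood inequality states that the set $\{\mathcal M\sigma>\lambda\}$ has length at most $3\sigma(\mathbb R)/\lambda$. Apply it to the $j$th term of $W_K$ with threshold $\lambda(1-2^{-\epsilon})2^{-\epsilon j}$. These thresholds sum to $\lambda$, so

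$$
|\{W_K>\lambda\}|\le\frac c\lambda\sum_j2^{(2+\epsilon)j}\,\mathrm{Prob}(H_j)\le\frac c\lambda\big\langle(1+\Lambda)^{2+\epsilon};G_K^c\big\rangle\to0
$$

as $K\to\infty$. Since $W_K$ decreases with $K$, it tends to zero almost everywhere.

Combining (S3) and (S5), and letting $K\to\infty$, proves Eq. (5). Equation (6) follows by bounding the indicators above and below by admissible functions $\varphi$, and using

$$
\int_{|w|>1}|w|^{-4}d^2w=\pi,\qquad \int_{\operatorname{Re}w>1}|w|^{-4}d^2w=\pi/4 .\qquad\blacksquare
$$

To obtain Eq. (10), average the identity $\nabla^2\log|f|=2\pi\sum_n\delta_{z_n}$ over the stationary ensemble. This gives $\partial_\eta^2\langle\log|f|\rangle=2\pi\mu$ in the sense of distributions. Since $\partial_\eta\log|f|=-\operatorname{Re}\tau$, we have $2\pi\rho=-\partial_\eta\langle\operatorname{Re}\tau\rangle$ almost everywhere. Now use Eq. (6).

## S2. Joint Density of the Scattering Matrix and Its Derivative

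Treating absorption through a Poisson kernel follows Refs. [2,4]. The recursive decomposition of a circular matrix is the Schur algorithm, used for random matrices in Refs. [11,12]. The new step is to carry two levels of that recursion through the Poisson kernel.

### A. Standard Results Used

Write $\nu_n=\beta(n-1)/2+1$. For a strict contraction $W$, put

$$
L_W=(1-WW^\dagger)^{1/2},\qquad R_W=(1-W^\dagger W)^{1/2},\qquad X(W)=R_W^{-2}-1,
$$

$$
\Theta(W)=\begin{pmatrix}W&L_W\\R_W&-W^\dagger\end{pmatrix}.
$$

The matrix $\Theta(W)$ is unitary.

**(i) Poisson kernel [13].** Let $U$ be circular of size $n$, and let $B$ be real and diagonal with $\|B\|<1$. Then

$$
\tilde U=-B+L_B\,U(1-BU)^{-1}L_B
$$

has density $\det(1-B^2)^{\nu_n}|\det(1+B\tilde U)|^{-2\nu_n}$ relative to the circular measure.

**(ii) Polar decomposition [13,14].** For $n\ge2M$, a circular matrix has the same law as

$$
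\operatorname{diag}(1_M,O)\,\big[\Theta(\alpha)\oplus1_{n-2M}\big]\operatorname{diag}(1_M,O').
$$

Its corner $\alpha$ has density $K_n\det(1-\alpha^\dagger\alpha)^{\nu_n-g}$. The matrices $O,O'$ are Haar unitary and independent of $\alpha$. They are mutually independent for $\beta=2$, and $O'=O^\top$ for $\beta=1$. In both cases $O'O$ is circular of size $n-M$. Since $\alpha$ has complex dimension $Mg/2$, Laplace's method gives $K_n\sim(\nu_n/\pi)^{Mg/2}$.

**(iii) Determinant average.** Let $V$ be circular of size $m$, and let $Z$ be a strict contraction, symmetric if $\beta=1$. With $\nu=\nu_m+k$,

$$
\big\langle|\det(1+ZV)|^{-2\nu}\big\rangle=\det(1-Z^\dagger Z)^{-\nu}\;\frac{\int dw\prod_i\det\big(t_i+X(Z)\big)}{\int dw\prod_it_i^m}. \tag{S6}
$$

This combines three identities for the hypergeometric function of matrix argument with Jack parameter $2/\beta$.

- The Faraut-Korányi expansion [15] gives the left side as ${}_2F_1(\nu,\nu;\nu_m;Z^\dagger Z)$.
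- Pfaff's transformation [14] turns this into $\det(1-Z^\dagger Z)^{-\nu}\,{}_2F_1\big(-k,\nu;\nu_m;-X(Z)\big)$.
- Kaneko's integral [16] identifies the last ${}_2F_1$ with the quotient in (S6).

### B. Absorption as a Change of Measure

The law of (3) does not depend on $E$, since the phase of $\zeta$ can be absorbed symmetrically into $U$. We therefore take $\zeta=r=e^{-\gamma/2N}$. Set $T=1-r^2$, $n=N+M$ and $\nu=\nu_n$.

Apply (i) with $B=\operatorname{diag}(0_M,r1_N)$. Block multiplication gives

$$
\tilde U_{ee}=S,\qquad \tilde U_{ei}\tilde U_{ie}=T\,U_{ei}(1-rU_{ii})^{-2}U_{ie}=T\,\partial_\zeta S .
$$

The density of $\tilde U$ relative to the circular measure is

$$
T^{N\nu}\,|\det(1+r\tilde U_{ii})|^{-2\nu}. \tag{S7}
$$

### C. Two Steps of the Schur Algorithm

Work with the circular measure, and keep (S7) as a weight. Apply (ii) to $\tilde U$, whose corner is $\alpha=S$. Then apply (ii) to $O'O$, and call its corner $c$. This leaves a circular matrix $V$ of size $m=N-M$, and $\alpha,c,V$ are independent.

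We have $\tilde U_{ei}\tilde U_{ie}=L_\alpha cR_\alpha$. Comparison with Eq. (4) gives $C=(\gamma r/NT)\,c$. The prefactor tends to 1, so it suffices to find the limit law of $(\alpha,c)$.

Put $a=r\alpha$. Cyclic invariance of the determinant, followed by a Schur complement, gives

$$
\begin{aligned}
\det(1+r\tilde U_{ii})&=\det\!\big(1+r\,[\Theta(c)\oplus1]\operatorname{diag}(-\alpha^\dagger,V)\big)\\
&=\det(1-ca^\dagger)\,\det(1+ZV),
\end{aligned}
$$

where

$$
Z=r\operatorname{diag}(Y,1_{N-2M}),\qquad Y=-c^\dagger+R_c\,a^\dagger(1-ca^\dagger)^{-1}L_c .
$$

The matrix $Y$ is symmetric when $\beta=1$.

For any vector $x$, let $y=(1-ca^\dagger)^{-1}L_cx$. The unitary $\Theta(c)$ maps $(a^\dagger y,x)$ to $(y,Yx)$. Equating norms yields

$$
1-Y^\dagger Y=L_c(1-ac^\dagger)^{-1}(1-aa^\dagger)(1-ca^\dagger)^{-1}L_c . \tag{S8}
$$

Invert this relation and use the identity

$$
(1-ca^\dagger)(1-aa^\dagger)^{-1}(1-ac^\dagger)=1-cc^\dagger+(c-a)(1-a^\dagger a)^{-1}(c-a)^\dagger .
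$$

It follows that $X(Y)\to X_2$ as $r\to1$, with $(S,C)=(\alpha,c)$.

Because $\nu=\nu_m+k$, Eq. (S6) performs the average over $V$. Multiply the result by the two corner densities from (ii), noting that $\nu_N=\nu-k/2$. Eliminate $|\det(1-ca^\dagger)|$ using the determinant of (S8), and use

$$
\frac{\det(1-W^\dagger W)}{\det(1-r^2W^\dagger W)}=\frac1{\det(1+TX(W))}
$$

for $W=\alpha$ and $W=Y$. For $N>2M$ this gives the exact density

$$
P_N(\alpha,c)=\kappa_N\,
\frac{\int dw\prod_i[1-T(1-t_i)]^{N-2M}\det\big(t_i+X(rY)\big)}
{\det(1-\alpha^\dagger\alpha)^g\,\det(1-c^\dagger c)^{g+k/2}\,\big[\det(1+TX(\alpha))\det(1+TX(Y))\big]^{\nu}}, \tag{S9}
$$

with

$$
\kappa_N=\frac{K_nK_N\,T^{Mg+2kM}}{\int dw\prod_it_i^m}.
$$

The power of $T$ arises as $2M\nu-k(N-2M)=Mg+2kM$.

### D. The Limit of Many Modes

As $N\to\infty$, we have $NT\to\gamma$ and $\nu T\to\beta\gamma/2$. Substituting $t_i=1-s_i/m$ and using the Laguerre form of Selberg's integral [14] gives $\int dw\prod_it_i^m\sim\mathcal N m^{-2kM}$. Hence

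$$
\kappa_N\to\Big(\frac{\beta\gamma}{2\pi}\Big)^{Mg}\frac{\gamma^{2kM}}{\mathcal N},
$$

and (S9) converges pointwise to Eq. (8).

It remains to dominate the densities. Put $u=\det(1+X(\alpha))$ and $v=\det(1+X(Y))$. Since $1-\|\alpha\|\ge1/(2u)$, we have $|\det(1-ca^\dagger)|\ge(2u)^{-M}$. Equation (S8) then gives

$$
\det(1-c^\dagger c)^{-1}\le(2u)^{2M}v . \tag{S10}
$$

Also $\det(t_i+X(rY))\le v$. Finally, for any fixed $q$ and all large $N$, Bernoulli's inequality gives

$$
(1+Tx)^\nu\ge(1+\nu Tx/q)^q\ge\mathrm{const}\,(1+x)^q\qquad(x\ge0).
$$

Choosing $q$ large, we find $P_N\le\mathrm{const}/(uv)$ uniformly for large $N$.

The domain is bounded and $u,v\ge1$. Bounded convergence therefore gives convergence in $L^1$, which proves Theorem 2. $\blacksquare$

The same bounds hold in the limit, with any fixed power of $uv$. By (S10), $uv\to\infty$ at the boundary of the domain. Thus $P$, extended by zero, is continuous, and remains so after multiplication by any power of $u$.

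## S3. Pointwise Tails at Every Absorption

The change of variables from $C$ to $D$ multiplies $P$ by $\gamma^{Mg}u^g$. Hence $(S,D)$ has a density that is

$$
\text{continuous, compactly supported, and positive near }(0,0). \tag{$*$}
$$

A barrier acts as an automorphism of the matrix ball $\|S\|<1$ and extends analytically and invertibly past its boundary. It acts linearly and invertibly on $D$. It therefore preserves $(*)$, because $P(S,0)>0$ for every $\|S\|<1$. Integrating out matrix entries also preserves $(*)$. So $(*)$ holds in all the cases of Theorem 3, and we now let $M$ count the observed channels.

**Lemma.** *Let the complex variables $(s_a,d_a)_{a=1}^l$ have a continuous, compactly supported joint density $q$. Then $\tau=\sum_ad_a/s_a$ has a density $p$ for which $|\tau|^4p(\tau)$ is bounded and tends, as $|\tau|\to\infty$, to*

$$
A=\sum_{a=1}^l\int|d_a|^2\;q\big|_{s_a=0}\;d^2d_a\prod_{b\ne a}d^2s_b\,d^2d_b . \tag{S11}
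$$

Each term is the Kac-Rice expression for a density of zeros.

*Proof.* Write $p=\sum_ap_a$, according to which $|s_a|$ is smallest. Put $\Sigma=\sum_{b>1}d_b/s_b$. In $p_1$, eliminate $d_1=s_1(\tau-\Sigma)$, which has Jacobian $|s_1|^2$, and substitute $s_1=y/\tau$. This gives

$$
|\tau|^4p_1(\tau)=\int|y|^2\,q\Big(\frac y\tau,\;y-\frac{y\Sigma}{\tau},\,s_2,d_2,\dots\Big)\,
\mathbf 1\Big\{\Big|\frac y\tau\Big|\le\min_{b>1}|s_b|\Big\}\,d^2y\prod_{b>1}d^2s_b\,d^2d_b .
$$

Let $R$ bound all variables on the support of $q$. The indicator forces $|y\Sigma/\tau|\le(l-1)R$, so the integrand vanishes unless $|y|\le lR$. It is therefore bounded and supported in a fixed compact set. Bounded convergence gives the first term of (S11), and the other terms follow in the same way. $\blacksquare$

For $\tau_{xx}$ and $\tau_{xy}$, take $l=1$ and the corresponding entries of $S$ and $D$. For $\tau_{\delta R}$, take the pairs $(S_{xx},D_{xx})$ and $(S_{yy},-D_{yy})$. For $\tau_{\delta T}$ with $\beta=2$, take $(S_{xy},D_{xy})$ and $(S_{yx},-D_{yx})$. In each case $q$ is a marginal density and inherits $(*)$, so $A>0$.

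For $\tau_{WS}$, write $S=O_1\operatorname{diag}(s_1,\dots,s_M)O_2$, with complex $s_a$ and unitary $O_1,O_2$, where $O_2=O_1^\top$ if $\beta=1$. The singular-value and Takagi integration formulas [14], with redundant uniform phases included in the $s_a$, replace $dS$ by a constant times

$$
\prod_{a<b}\big||s_a|^2-|s_b|^2\big|^\beta\prod_ad^2s_a
$$

times Haar measure on the unitary factors.

The map $D\mapsto\hat D=O_1^\dagger DO_2^\dagger$ is an isometry, and $\tau_{WS}=\sum_ad_a/s_a$ with $d_a=\hat D_{aa}/M$. Integrate out the unitary factors and the off-diagonal entries of $\hat D$. The resulting $q$ is continuous and compactly supported. It is positive near the origin whenever the $|s_a|$ are distinct. The Lemma again applies, with $A>0$.

Finally, for the real part,

$$
|x|^3\mathcal P(x)=\int\big(|\tau|^4p\big)\Big|_{\tau=x(1+iy)}\frac{dy}{(1+y^2)^2}\to\frac{\pi A}{2}
$$

by dominated convergence. The imaginary part is treated identically. This proves Theorem 3. $\blacksquare$

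## S4. One Port and Comparison with Known Results

For $M=1$, put $x=|S|^2/(1-|S|^2)$. Then $C=\gamma\tau(1+x)S$ and $d^2C=\gamma^2x(1+x)\,d^2\tau$. After the phase of $S$ is integrated out, $d^2S/(1-|S|^2)^2$ becomes $\pi\,dx$. Substitution into Eq. (8) gives Eq. (11).

With $I_j=\int_0^\gamma s^je^{-s}(1+X-s/\gamma)\,ds$, Eq. (7) reduces to

$$
F=I_1-I_2/\gamma\quad(\beta=1),\qquad F=I_0I_2-I_1^2\quad(\beta=2).
$$

The amplitude (S11) becomes

$$
A=\frac{\beta^2}{4\pi}\int_0^\infty X(1+X)^{\beta/2-1}e^{-\beta\gamma X/2}F(X)\,dX . \tag{S12}
$$

For $\beta=2$ the integral is elementary:

$$
A=\frac{1-(1+\gamma)e^{-\gamma}}{\pi\gamma^2}.
$$

This equals the density of zeros per unit $E$ and $\eta$ that follows from the Fyodorov-Sommers resonance-width distribution for one ideal channel [17]. The identity $A=\rho$ is thus confirmed at every $\gamma$ against an independent calculation in the Hamiltonian model.

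For $\beta=1$ and $\gamma\to0$, the integral (S12) is dominated by $X\sim1/\gamma$, where $F\simeq\gamma^2X/6$. This gives $A\simeq(32\pi\gamma)^{-1/2}$.

As $\gamma\to\infty$, $F\to1$ in both classes. By Eq. (11), the density of $\omega=\gamma\tau$ tends to $\pi^{-1}(1+|\omega-1|^2)^{-2}$. Its real marginal is $\tfrac12[1+(\operatorname{Re}\omega-1)^2]^{-3/2}$, which is the Gaussian-field form of Ref. [5].
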